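\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\EE{\mathcal E}
\def\LL{\mathcal L}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[Necessary and sufficient Lyapunov conditions]{Necessary and sufficient Lyapunov conditions for logarithmic Sobolev and Super Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Lyapunov function yields a Super Poincar\'e inequality with an explicit rate on any complete manifold and for any locally bounded potential, and we prove a converse. This improves the main theorem of Cattiaux, Guillin, Wang and Wu. In $\R^n$ we obtain a Lyapunov characterization of the logarithmic Sobolev inequality for $\mu=e^{-V}dx$ as soon as $\nabla V$ is $\mu$-integrable, and the best constant of the defective inequality when $\nabla V$ has all its moments. On manifolds with quadratically negative Ricci curvature we determine the threshold left open by F.-Y. Wang.
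\end{abstract}

\maketitle

\section{\bf Introduction.}

Lyapunov functions have become a standard way of proving functional inequalities, because a drift condition can be checked by a direct computation. For inequalities stronger than Poincar\'e's, the general method is due to Cattiaux, Guillin, Wang and Wu \cite{CGWW}. Their criterion is a sufficient one, and it relies on uniform bounds for the potential. Our purpose is to give a criterion which needs no such bounds and which, under mild integrability assumptions, is also necessary. We first fix the framework.

Let $M$ be a complete connected $n$-dimensional Riemannian manifold without boundary, $dx$ its volume measure and $\rho$ the distance to a fixed point $o$. Let $V$ be a locally bounded Borel function such that $d\mu=e^{-V}dx$ is a probability measure. We consider the form
$$\EE(f,g)=\int\nabla f\cdot\nabla g\,d\mu$$
on the closure $\D$ of $C_c^\infty(M)$, which contains the constants by completeness. For smooth $V$ its generator is $\LL=\Delta-\nabla V\cdot\nabla$. The letters $c,C$ denote positive constants which may change from line to line.

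The Super Poincar\'e inequality (SPI) of Wang \cite{w00} reads
\begin{equation}\label{SP}
\mu(f^2)\le s\,\EE(f,f)+\beta(s)\,\mu(|f|)^2,\qquad s>0,\ f\in\D .
\end{equation}
We write $\beta_\mu(s)\in[1,\infty]$ for the smallest possible $\beta(s)$. For $\theta>0$ we also consider the $F$-Sobolev inequality
\begin{equation}\label{FS}
c\,\mu\big(f^2\log_+^\theta f^2\big)\le\EE(f,f)+C,\qquad f\in\D,\ \mu(f^2)=1 .
\end{equation}
Let $S_\theta$ be the supremum of the $c\ge0$ for which \eqref{FS} holds with some $C$. If (SPI) holds or if $S_\theta>0$, the squares of a bounded subset of $\D$ are uniformly integrable. By Rellich's theorem $\D$ then embeds compactly in $L^2(\mu)$, so that $\mu$ satisfies a Poincar\'e inequality. By Rothaus's lemma (see \cite{BGL}), $S_1>0$ is therefore equivalent to the logarithmic Sobolev inequality (LSI)
$$\Ent_\mu(f^2)\le C\,\EE(f,f).$$

The Lyapunov condition involves a constant $b>0$ and a Borel function $\phi\ge-b$:
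\begin{itemize}
\item[{\bf(L)}] there is $W\in H^1_{loc}$, $W\ge1$, with $\LL W\le-\phi W$ in the weak sense, that is
$$\EE(W,g)\ge\mu(\phi Wg)\qquad\text{for all }0\le g\in C_c^\infty(M).$$
\end{itemize}
Our $\phi$ corresponds to $\phi-b\one_{B(o,r_0)}$ in \cite{CGWW}. For a function $\Theta\ge0$, let $\Lambda_\theta(\Theta)$ be the supremum of the $c\ge0$ such that (L) holds with $\phi=c\,\Theta^\theta-b$ for some $b$.
\smallskip

Theorem 2.1 of \cite{CGWW} deduces (SPI) from (L), with $\phi\to\infty$, and from an (SPI) for a reference measure $e^{-T}dx$. The rate involves the supremum of $|\nabla(V-T)|$, or the oscillation of $V-T$, on a neighborhood of a sublevel set of $\phi$. In $\R^n$ it leads to (LSI) under bounds of order $e^{KV}$ on the first or on the second derivatives of $V$.

Several equivalences were obtained later. If $\Ric+\Hess V$ is bounded below, (LSI) is equivalent to $\Lambda_1(\rho^2)>0$, by Cattiaux--Guillin--Wu \cite{CGW} and Liu \cite{Liu}. For unbounded curvature, \cite{CGW} gives a sufficient condition in which $\rho^2$ is multiplied by the curvature bound. Hebisch and Zegarli\'nski \cite{HZ}, following Rosen \cite{Ro}, characterize (LSI) by an integrated form of (L) when $|\nabla V|^2\le C(1+V)$. Cattiaux and Guillin \cite{CG} prove that \eqref{FS} implies $\Lambda_\theta(V_+)>0$ when $V\to\infty$ has an exponential moment, and they use \cite{CGWW} for the other direction (see Remark \ref{remCG}). Finally, assume $\Ric\ge-C-\sigma^2\rho^2$, and $\Hess V\ge\delta$ outside a compact set. Wang \cite{w09} proved (LSI) for $\delta>(1+\sqrt2)\sigma\sqrt{n-1}$ and showed that it may fail for $\delta=\sigma\sqrt{n-1}$. The intermediate range is left open in \cite{w09} and in \cite{CGW}, and we know of no later answer.
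\smallskip

Our main idea is to do without a reference measure. We compare $f(x)$ with its values at those points which can be reached from $x$ along a geodesic on which $V$ does not rise too much. The invariance of the Liouville measure controls the error without any assumption. All the local information is then contained in one explicit function $\Omega$, which measures how small the set of such points is. Section \ref{secgene} contains the resulting theorem and its converse.

In Sections \ref{seceuc} and \ref{secman} we estimate $\Omega$. In $\R^n$, if $\mu(|\nabla V|)<\infty$, then $S_\theta$ is comparable to $\Lambda_\theta(V^*)$ for an explicit correction $V^*$ of $V$ (Theorem \ref{thmBV}). If $\nabla V$ has all its moments, then $S_\theta=\Lambda_\theta(V_+)$ (Theorem \ref{thmexact}). An example shows that the correction cannot be omitted in general, and that the growth $e^{KV}$ is optimal. On manifolds we characterize (LSI) when $\Ric\ge-C(1+\rho^2)$ and $\Hess V\ge-e^{C(1+\rho^2)}$ (Theorem \ref{thmman}), and we extend Wang's criterion to the whole range $\delta>\sigma\sqrt{n-1}$ (Corollary \ref{corwang}).

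The method has two limitations. Its rates depend on the dimension, and the constants it identifies are those of the defective inequalities, not of the tight ones.

\section{\bf A general result.}\label{secgene}

\subsection{From a Lyapunov function to (SPI).}

For $y$ outside the cut locus of $x$, let $\gamma_{xy}:[0,1]\to M$ be the minimal geodesic from $x$ to $y$, and $J(x,y)$ the Jacobian of $\exp_x$ at $\dot\gamma_{xy}(0)$. Put
$$w(x,y)=\min\Big\{e^{-V(y)},\ \Big(J(x,y)\int_0^1e^{V(\gamma_{xy}(t))}dt\Big)^{-1}\Big\}.$$
With $\omega_n$ the volume of the euclidean unit ball, define
\begin{equation}\label{defOmega}
m_r(x)=\int_{B(x,r)}w(x,y)\,dy,\qquad
\Omega(x)=\log_+\sup_{0<r\le1}\frac{\omega_nr^ne^{-V(x)}}{m_r(x)} .
\end{equation}
One may think of $m_r(x)\le\mu(B(x,r))$ as the mass visible from $x$. The function $\Omega$ is locally bounded because $V$ is.

\begin{theorem}\label{thmmain}
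Assume (L). Let $0<s\le\min(1,1/b)$ and $0<\eps\le1$, and let $A$ be a Borel set containing $\{\phi<1/s\}$.
\smallskip

{\rm(1)} If $r>0$ satisfies $\omega_nr^{n+2}e^{-V}\le\eps s\,m_r$ on $A$, then $\beta_\mu((1+\eps)s)\le4\sup_A(1/m_r)$. In particular
\begin{equation}\label{rate}
\beta_\mu\big((1+\eps)s\big)\le\frac4{\omega_n}\,(\eps s)^{-n/2}\exp\Big(\sup_AV+\frac{n+2}2\,\sup_A\Omega\Big),
\end{equation}
so that (SPI) holds whenever $\phi\to\infty$ at infinity.
\smallskip

{\rm(2)} Let $T$ be locally Lipschitz, let $d\lambda=e^{-T}dx$ satisfy (SPI) with function $\beta$, and put $U=V-T$. Let $\psi\ge0$ be locally Lipschitz with
$$a\,e^{-U}\one_A\le\psi^2\le e^{-U}\one_{\{U\le R\}}$$
for some $a>0$ and $R\in\R$. Assume that, for some $G\ge0$, either $|\nabla\psi|^2\le Ge^{-U}$, or $\lambda(\nabla\psi\cdot\nabla(\psi f^2))\le G\mu(f^2)$ for all $f\in C_c^\infty$. Then
$$\beta_\mu\big((1+\eps)s\big)\le\frac{4e^R}a\;\beta\Big(\frac{a\eps s}{4+8Gs}\Big).$$
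\end{theorem}

\begin{proof}
It is enough to consider $f\in C_c^\infty$. The first step is that of \cite{CGWW}. With $\phi\wedge j$ in place of $\phi$, (L) extends by density to all compactly supported $0\le g\in H^1$. Take $g=f^2/W$ and let $j\to\infty$. Since $\nabla W\cdot\nabla(f^2/W)\le|\nabla f|^2$, we get $\mu(\phi f^2)\le\EE(f,f)$. Moreover $1\le s\phi+2\,\one_A$, because $s\phi\ge-1$ everywhere and $s\phi\ge1$ off $A$. Hence
\begin{equation}\label{split}
\mu(f^2)\le s\,\EE(f,f)+2\mu(f^2\one_A).
\end{equation}

To prove (1) we claim that for every $r>0$
\begin{equation}\label{segment}
\int_M\int_{B(x,r)}(f(x)-f(y))^2\,w(x,y)\,dy\,dx\le\frac{\omega_nr^{n+2}}{n+2}\,\EE(f,f).
\end{equation}
Let $\Phi_t$ be the geodesic flow on $TM$ and $H(x,v)=\<\nabla f(x),v\>^2e^{-V(x)}$. For $v=\dot\gamma_{xy}(0)$, the Cauchy--Schwarz inequality gives
$$(f(x)-f(y))^2\le\int_0^1e^{V(\gamma_{xy}(t))}dt\ \int_0^1H(\Phi_t(x,v))\,dt .$$
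Since $dy=J(x,y)\,dv$, the left hand side of \eqref{segment} is at most
$$\int_0^1\int_M\int_{|v|<r}H(\Phi_t(x,v))\,dv\,dx\,dt .$$
The flow preserves $|v|$ and the Liouville measure $dv\,dx$, so $\Phi_t$ can be removed. The claim follows from $\int_{|v|<r}\<\xi,v\>^2dv=|\xi|^2\omega_nr^{n+2}/(n+2)$.

Now average the inequality $f(x)^2\le(f(x)-f(y))^2+2|f(x)||f(y)|$ over $y\in B(x,r)$ with the weight $w(x,y)$. As $w(x,y)\le e^{-V(y)}$,
$$f(x)^2\le\frac1{m_r(x)}\int_{B(x,r)}(f(x)-f(y))^2w(x,y)\,dy+\frac{2|f(x)|\,\mu(|f|)}{m_r(x)} .$$
Integrating over $A$ with respect to $\mu$, and using \eqref{segment} and the assumption on $r$, we obtain
$$\mu(f^2\one_A)\le\frac{\eps s}{n+2}\,\EE(f,f)+2\sup_A(1/m_r)\,\mu(|f|)^2 .$$
With \eqref{split} this gives the first bound. If $Q=\sup_A\Omega$ is finite, then $m_r\ge\omega_nr^ne^{-V-Q}$ on $A$ for all $r\le1$. So $r^2=\eps se^{-Q}$ is admissible, and \eqref{rate} follows.
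\smallskip

We turn to (2). In both cases
$$\lambda(|\nabla(f\psi)|^2)\le2\,\EE(f,f)+2G\mu(f^2);$$
in the second one this comes from $|\nabla(f\psi)|^2=\psi^2|\nabla f|^2+\nabla\psi\cdot\nabla(\psi f^2)$. Also $\lambda(|f|\psi)\le e^{R/2}\mu(|f|)$ and $a\mu(f^2\one_A)\le\lambda(f^2\psi^2)$. Put $u=\eps s/(1+2Gs)$ and apply the (SPI) of $\lambda$ to $f\psi$ with parameter $au/4$. By \eqref{split},
$$(1-uG)\,\mu(f^2)\le(s+u)\,\EE(f,f)+\frac{2e^R}a\,\beta(au/4)\,\mu(|f|)^2 .$$
It remains to note that $uG\le1/2$ and $(1+\eps)s(1-uG)\ge s+\eps s-2suG=s+u$.
\end{proof}

\begin{remark}
Part (2) is the argument of \cite{CGWW} with a free multiplier, and its proof is unchanged if $M$ has a boundary. Let $A'$ be the $2$-neighborhood of $A$, let $R=\sup_{A'}U$, and let $\chi$ be $1$-Lipschitz with $\one_A\le\chi\le\one_{A'}$. The choice $\psi=\chi e^{-U/2}$ gives $a=1$ and $G=2+\frac12\sup_{A'}|\nabla U|^2$. The choice $\psi=\chi e^{-R/2}$ gives $a=e^{-\Osc_{A'}U}$ and $G=1$. Up to constants these are the two rates of \cite[Theorem 2.1]{CGWW}. A third choice will appear in Theorem \ref{thmexact}.

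The essential novelty is part (1). Inequality \eqref{segment} is a weighted relative of the segment inequality of Cheeger and Colding \cite{CC}. The use of the Liouville measure to avoid curvature bounds goes back to Croke \cite{Croke}, and the passage from such ``pseudo-Poincar\'e'' inequalities to Nash inequalities is classical \cite{SC}. \hfill$\diamondsuit$
\end{remark}

\subsection{From (SPI) to a Lyapunov function.}

We now show that one Lyapunov function can encode the whole rate function, with a loss arbitrarily close to $1$.

\begin{theorem}\label{thmconv}
Let $F:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\beta_\mu(1/F(u))\le u$ whenever $F(u)>0$. Let $0<a<1$.
\begin{enumerate}
\item There is $\delta>0$, depending only on $a$, such that $a\,\mu(f^2F(\delta f^2))\le\EE(f,f)$ for all $f\in\D$ with $\mu(f^2)=1$.
\item If $h\ge0$ and $\mu(hF(h))<\infty$, then (L) holds with $\phi=aF(h)-b$ for some $b$.
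\end{enumerate}
\end{theorem}

The function $W$ is produced by the Lax--Milgram argument of \cite{Liu,CG}, in the following form.

\begin{lemma}\label{lemLM}
Let $q\ge0$ satisfy $\mu(qf^2)\le\EE(f,f)+C\mu(f^2)$ on $\D$. Then for $0<a<1$, (L) holds with $\phi=aq-b$ and $b=C+1$.
\end{lemma}

\begin{proof}
The form $B(f,g)=\EE(f,g)+\mu((b-aq)fg)$ is continuous and coercive on $\D$. The map $g\mapsto a\mu(qg)$ is continuous since $1\in\D$. So there is $u\in\D$ with $B(u,g)=a\mu(qg)$ for all $g\in\D$. Taking $g=u_-$ gives $B(u_-,u_-)\le0$, hence $u\ge0$. Then $W=1+u$ satisfies $\EE(W,g)=\mu((aq-b)Wg)+b\mu(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconv}]
We use the slicing method of \cite{BCLS,w00}, with overlapping slices in order not to lose a constant. Fix $\eps\in(0,1)$ and $\ell>0$. If $g\in\D$ and $\mu(g\ne0)\le v$, then $\mu(|g|)^2\le v\mu(g^2)$, so that \eqref{SP} yields
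\begin{equation}\label{FK}
(1-\eps)\,F(\eps/v)\,\mu(g^2)\le\EE(g,g).
\end{equation}
For $k\in\mathbb Z$ let $\chi_k(t)=\cos(\pi(t-k\ell)/2\ell)$ if $|t-k\ell|\le\ell$, and $\chi_k(t)=0$ otherwise. Then $\sum\chi_k^2=1$, and off $\ell\mathbb Z$ we have $\sum\chi_k\chi_k'=0$ and $\sum(\chi_k')^2=\pi^2/4\ell^2$. We may assume $f\ge0$. The functions $f_k=f\chi_k(\log f)$ belong to $\D$, and
$$\sum_kf_k^2=f^2,\qquad\sum_k\EE(f_k,f_k)=\Big(1+\frac{\pi^2}{4\ell^2}\Big)\EE(f,f).$$
By Markov's inequality $\mu(f_k\ne0)\le v_k:=e^{-2(k-1)\ell}$, and on $\{f_k\ne0\}$ we have $1/v_k\ge e^{-4\ell}f^2$. Summing \eqref{FK} over the $f_k$ gives
$$(1-\eps)\,\mu\big(f^2F(\eps e^{-4\ell}f^2)\big)\le\Big(1+\frac{\pi^2}{4\ell^2}\Big)\EE(f,f).$$
For $\eps$ small and $\ell$ large this is (1).

For (2), apply (1) with some $a'\in(a,1)$. Distinguishing whether $h\le\delta f^2$ or not, we see that $f^2F(h)\le f^2F(\delta f^2)+\delta^{-1}hF(h)$. Hence Lemma \ref{lemLM} applies to $q=a'F(h)$, with $a/a'$ in place of $a$.
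\end{proof}

For $F$-Sobolev inequalities the two directions combine as follows.

\begin{corollary}\label{corequiv}
Let $\Theta\ge0$ be a Borel function and $\theta>0$.
\begin{enumerate}
\item If $V\le\Theta$ and $\Omega\le k\Theta+C$ for some $k\ge0$, then $S_\theta\ge N^{-\theta}\Lambda_\theta(\Theta)$ with $N=1+(n+2)k/2$.
\item If $\mu(e^{a\Theta})<\infty$ for some $a>0$, then $\Lambda_\theta(\Theta)\ge a^\theta S_\theta$.
\end{enumerate}
In particular, (L) with $\phi=c(V_++\Omega)-b$ always implies (LSI). It is equivalent to (LSI) if $V_++\Omega$ has some exponential moment.
\end{corollary}

\begin{proof}
Assume (L) with $\phi=c\,\Theta^\theta-b$ and $c>0$. For $R$ large, \eqref{rate} with $A=\{\Theta\le R\}$ gives
\begin{equation}\label{gauge}
\beta_\mu((1+\eps)s)\le C_\eps\,s^{-n/2}e^{NR},\qquad s=1/(cR^\theta-b).
\end{equation}
Let $c'<cN^{-\theta}$. Choose $N'>N$ and $\eps$ with $(1+\eps)c'<c(N')^{-\theta}$, and take $R=(\log u)/N'$. Then \eqref{gauge} shows that $\beta_\mu(1/(c'\log^\theta u))\le u$ for all $u$ beyond some $u_0>1$. So Theorem \ref{thmconv}(1) applies to $F(u)=c'\one_{\{u\ge u_0\}}\log^\theta u$. For $a<1$ we have $F(\delta u)\ge ac'\log_+^\theta u-C$, whence $S_\theta\ge a^2c'$. This proves (1).

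For (2) let $0<c<S_\theta$ and $0<a'<a$. We have
$$f^2(a'\Theta)^\theta\le f^2\log_+^\theta f^2+(a'\Theta)^\theta e^{a'\Theta},$$
and the last term is integrable. So Lemma \ref{lemLM} applies to $q=c(a'\Theta)^\theta$.
\end{proof}

\section{\bf The euclidean case.}\label{seceuc}

In this section $M=\R^n$, so that $J=1$, and $|E|$ is the Lebesgue measure of $E$. A Poincar\'e inequality implies $\mu(e^{\tau|x|})<\infty$ for some $\tau>0$ (see \cite{BGL}). By H\"older's inequality it thus implies
\begin{equation}\label{expV}
\mu(e^{aV})\le\mu(e^{\tau|x|})^{1-a}\Big(\int e^{-\tau(1-a)|x|/a}dx\Big)^a<\infty\qquad\text{for all }0<a<1 .
\end{equation}
In view of Corollary \ref{corequiv}(2), we always have $S_\theta\le\Lambda_\theta(V_+)$. The issue is the opposite inequality.

\subsection{A characterization for general potentials.}

Our estimates of $\Omega$ rest on a quantitative form of the weak cone condition of \cite{AF}.

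\begin{lemma}\label{lemcone}
Let $E\subset B(x,1)$ be measurable, and assume that $V\le V(x)+h$ on the segment $[x,y]$ for all $y\in E$. Then $\Omega(x)\le h+\log(\omega_n/|E|)$.
\end{lemma}

\begin{proof}
For $r\le1$ the set $x+r(E-x)\subset B(x,r)$ has measure $r^n|E|$, and $w(x,\cdot)\ge e^{-V(x)-h}$ on it.
\end{proof}

\begin{theorem}\label{thmBV}
Let $V$ be locally Lipschitz with $\mu(|\nabla V|)<\infty$. Define
$$g^*(x)=\sup_{0<r\le1}\frac1{\omega_nr^n}\int_{B(x,r)}|\nabla V|\,d\mu,\qquad V^*=V_++\log(1+g^*).$$
Then for all $\theta>0$
$$\Big(1+\frac{n(n+2)}2\Big)^{-\theta}\Lambda_\theta(V^*)\le S_\theta\le(n+1)^\theta\Lambda_\theta(V^*).$$
In particular $\mu$ satisfies (LSI) if and only if (L) holds with $\phi=cV^*-b$ for some $c,b>0$.
\end{theorem}

\begin{proof}
Let $u=e^{-V}$ and fix $x$. The function $G(t)=\int_{B(x,t)}|\nabla u|\,dy$ is at most $\omega_nt^ng^*(x)$ for $t\le1$. Put $\ell=(1+4e^{V(x)}g^*(x))^{-1}$ and, for a unit vector $\xi$,
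$$I(\xi)=\int_0^\ell|\nabla u|(x+t\xi)\,dt .$$
As in Hedberg's lemma \cite{He}, the mean of $I$ over the sphere is
$$\frac1{n\omega_n}\Big(\ell^{1-n}G(\ell)+(n-1)\int_0^\ell t^{-n}G(t)\,dt\Big)\le\ell g^*(x)\le\frac{u(x)}4 .$$
So $I(\xi)\le u(x)/2$ for at least half of the directions. For almost all of these, $u(x+t\xi)\ge u(x)-I(\xi)\ge u(x)/2$ when $0\le t\le\ell$. Lemma \ref{lemcone}, with $h=\log2$ and $|E|\ge\omega_n\ell^n/2$, gives
$$\Omega\le\log4+n\log(1+4e^Vg^*)\le nV^*+C .$$
The lower bound now follows from Corollary \ref{corequiv}(1).

For the upper bound we may assume $S_\theta>0$. By hypothesis $u\in W^{1,1}(\R^n)$. Hence $u\in L^{n/(n-1)}$ by the Sobolev inequality ($u\in L^\infty$ if $n=1$), and $|\{g^*>t\}|\le C/t$ by the Hardy--Littlewood maximal theorem. Therefore
$$\mu(g^*>t)\le\|u\|_{n/(n-1)}\,|\{g^*>t\}|^{1/n}\le Ct^{-1/n}.$$
Thus $1+g^*\in L^p(\mu)$ for all $p<1/n$, while $e^{V_+}\in L^p(\mu)$ for all $p<1$ by \eqref{expV}. By H\"older's inequality $\mu(e^{aV^*})<\infty$ for all $a<1/(n+1)$, and Corollary \ref{corequiv}(2) concludes.
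\end{proof}

\subsection{Best constants.}

With slightly more regularity $V^*$ can be replaced by $V_+$, and the constants become sharp.

\begin{theorem}\label{thmexact}
For all $\theta>0$ we have $N^{-\theta}\Lambda_\theta(V_+)\le S_\theta\le\Lambda_\theta(V_+)$ in each of the following cases.
\begin{enumerate}
\item $V$ is locally Lipschitz, $\int|\nabla V|^qe^{-kV}dx<\infty$ for some $q>n$ and $k>0$, and $N=1+\frac{n(n+2)k}{2(q-n)}$.
\item $V$ is $C^2$ and bounded below, $\Delta V\le(\frac12+k)|\nabla V|^2+Ce^{kV}$ for some $k\ge0$, and $N=1+(2+\frac{3n}2)k$.
\item $V$ is convex, and $N=1$.
\end{enumerate}
In particular, if $V$ is locally Lipschitz and $\mu(|\nabla V|^q)<\infty$ for all $q$, then $S_\theta=\Lambda_\theta(V_+)$.
\end{theorem}

\begin{proof}
Only the lower bound remains to be proved. In case (1) the function $u=e^{-kV/q}$ has its gradient in $L^q(dx)$, so $|u(x)-u(y)|\le C|x-y|^{1-n/q}$ by Morrey's inequality. Hence $u\ge u(x)/2$, that is $V\le V(x)+C$, on the ball with center $x$ and radius $c\,e^{-kV_+(x)/(q-n)}\le1$. Lemma \ref{lemcone} gives $\Omega\le\frac{nk}{q-n}V_++C$, and Corollary \ref{corequiv}(1) applies. The last assertion follows by taking $k=1$ and $q\to\infty$.

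In case (2) we use Theorem \ref{thmmain}(2), with $T=0$, Nash's function $\beta(t)=C t^{-n/2}$, and $A=\{V\le R\}$ for $R$ large. Let $V_0=\inf V$ and $u=e^{-V/2-k(V-V_0)}$. Let $u_*$ be the value of this expression for $V=R+1$, and $\psi=(u-u_*)_+$. Then $\psi^2\le e^{-V}\one_{\{V\le R+1\}}$. On $A$ we have $\psi\ge(1-e^{-1/2})u$, so we may take $a=ce^{-2kR}$. On $\{\psi>0\}$,
$$-\Delta u=(\tfrac12+k)\,u\,\big(\Delta V-(\tfrac12+k)|\nabla V|^2\big)\le Ce^{kR}u .$$
Consequently
$$\int\nabla\psi\cdot\nabla(\psi f^2)\,dx=\int\nabla u\cdot\nabla(\psi f^2)\,dx=-\int f^2\psi\,\Delta u\,dx\le Ce^{kR}\mu(f^2),$$
and we may take $G=Ce^{kR}$. This yields \eqref{gauge} with $\Theta=V_+$ and the announced $N$, which is all that the proof of Corollary \ref{corequiv}(1) uses.

In case (3) the integrability of $e^{-V}$ forces $V\ge c|x|-C$. Take $E=x+(B(0,1)-x)/(1+|x|)$. On the corresponding segments $V\le\max(V(x),\sup_{B(0,1)}V)\le V(x)+C$. So $\Omega\le n\log(1+|x|)+C\le kV_++C_k$ for every $k>0$.
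\end{proof}

\begin{remark}
Case (1) covers the bound $|\nabla V|\le Ce^{KV}$ of \cite[Section 3.2.1]{CGWW}. Case (2) replaces their bound on all second derivatives by a one-sided bound on $\Delta V$. It also covers the Kusuoka--Stroock condition $(1-a_0)|\nabla V|^2-\Delta V\ge cV-C$ \cite{KS}, without any further bound on derivatives. For $k=0$, case (2) is essentially Rosen's lemma \cite{Ro,DS}. \hfill$\diamondsuit$
\end{remark}

\begin{remark}
Powers play no special role. Assume that $N$ can be taken arbitrarily close to $1$ in Theorem \ref{thmexact}. Let $\eta\ge0$ be non-decreasing and unbounded with $\log\eta(R)=o(R)$, and suppose that $\beta_\mu(1/\eta(R))\le e^R$ for large $R$. For $a<1$, Theorem \ref{thmconv}(2) with $h=e^{aV_+}$ gives (L) with $\phi=a\eta(aV_+)-b$. Now use Theorem \ref{thmmain} as above, with $1/s=a\eta(R)-b$ and $A=\{V\le R/a\}$. It returns $\beta_\mu(1/(a^2\eta(R)))\le e^{R/a^2}$ for large $R$, which is the initial rate up to factors arbitrarily close to $1$. \hfill$\diamondsuit$
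\end{remark}

\subsection{A counterexample.}

For a general Lyapunov function the growth $e^{KV}$ cannot be relaxed, and $V^*$ cannot be replaced by $V_+$ in Theorem \ref{thmBV}.

\begin{proposition}\label{propcounter}
Let $\gamma>0$ be non-decreasing with $u^{-1}\log\gamma(u)\to\infty$ as $u\to\infty$. There is a smooth potential $V\ge|x|^2$ on $\R^2$, with $\mu(|\nabla V|)<\infty$, $|\nabla V|\ge2|x|$ and
$$|\nabla V|+|\Hess V|\le\gamma(|x|^2)\le\gamma(V)\qquad\text{for large }|x|,$$
such that (L) holds with $\phi=V-b$ and (LSI) fails.
\end{proposition}

\begin{proof}
We dig thin radial channels bordered by high walls. Write $r=|x|$ and $u=r^2$, and let $\alpha$ be the polar angle, so that $dx=\frac12du\,d\alpha$. Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $k\ge1$ choose $u_k\ge10k$ such that $\gamma(u)\ge e^{4ku}$ for $u\ge u_k$. Put $\delta_k=e^{-ku_k}$, $t_k=(\alpha-2^{-k})/\delta_k$ and
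$$V=V_0+u(1+H),\qquad H=\sum_{k\ge1}2k\,\zeta(u-u_k)\,\zeta(|t_k|-1)\,\zeta(5-|t_k|),$$
where $V_0$ normalizes $\mu$. The sum is locally finite and its terms have disjoint supports. Since $H=0$ on a half plane, $V_0\ge\log(\pi/2)>0$.

As $\partial_uH\ge0$, we have $x\cdot\nabla V=2u\,\partial_uV\ge2(V-V_0)\ge2u$. Hence $|\nabla V|\ge2r$, and $W=e^{u/2}$ satisfies
$$-\LL W/W=x\cdot\nabla V-u-2\ge V-V_0-2 .$$
On the support of the $k$-th term, $|\nabla V|+|\Hess V|\le Cku^2\delta_k^{-2}\le Ce^{3ku}$ with $C$ independent of $k$. Elsewhere $V=V_0+u$. This gives the bound by $\gamma(u)$ for large $u$. Next, $e^{-V}$ decreases along rays, so $\int_0^\infty|\partial_re^{-V}|\,r\,dr=\int_0^\infty e^{-V}dr\le C$. The circle of radius $r$ meets at most $r^2$ of the supports, so $\int|\partial_\alpha e^{-V}|\,d\alpha\le4r^2e^{-r^2}$. Hence $\mu(|\nabla V|)<\infty$.

Finally let $f_k=\zeta(3-|u-u_k-4|)\,\zeta(3-|t_k|)$ and $v_k=\delta_ke^{-u_k}$. Then $\mu(f_k\ne0)\le Cv_k$. Also $\mu(f_k^2)\ge cv_k$, because $H=0$ for $|t_k|\le1$. Where $\partial_\alpha f_k\ne0$ we have $H=2k$, so that $e^{-V}\le\delta_k^2e^{-u}$. Since $|\nabla f_k|^2=4u(\partial_uf_k)^2+u^{-1}(\partial_\alpha f_k)^2$, we get $\EE(f_k,f_k)\le Cu_kv_k$. On the other hand, by Jensen's inequality, for large $k$
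$$\Ent_\mu(f_k^2)\ge\mu(f_k^2)\log\frac1{\mu(f_k\ne0)}\ge c\,k\,u_kv_k .$$
So (LSI) fails.
\end{proof}

\begin{remark}\label{remCG}
In the arXiv version of \cite{CG}, Theorem 1.2(2') states the equivalence of (LSI) with a Lyapunov condition of rate $cV$, assuming only that $V\to\infty$, that $|\nabla V|\ge v>0$ at infinity and that $\mu(e^{aV})<\infty$. Our example shows that more is needed. An erratum supplying missing assumptions is mentioned in \cite[Section 5]{CCG}; we have not seen it. \hfill$\diamondsuit$
\end{remark}

\section{\bf Manifolds with unbounded curvature.}\label{secman}

In this section $n\ge2$ and $V\in C^2(M)$. We use two classical comparison results (see \cite{Cha}). Let $t\mapsto\exp_x(tv)$, $0\le t\le1$, be a geodesic without cut point along which $\Ric\ge-K$, with $K\ge0$, and let $z=|v|\sqrt{K/(n-1)}$. Bishop's theorem says that $J(x,\exp_xtv)\,(tz/\sinh tz)^{n-1}$ is non-increasing in $t$. Since it starts from $1$, and $1\le\sinh(tz)/tz\le e^z$, this gives
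\begin{equation}\label{bishop}
e^{-(n-1)z}J(x,\exp_xv)\le J(x,\exp_xtv)\le e^{(n-1)z}.
\end{equation}
The Laplacian comparison theorem says that if $\Ric\ge-K(\rho)$, with $K\ge0$ non-decreasing, then in the sense of distributions
\begin{equation}\label{laplace}
\tfrac12\Delta\rho^2\le n+\rho\sqrt{(n-1)K(\rho)} .
\end{equation}

\subsection{A characterization of (LSI).}

In the next estimate the Ricci bound enters through its square root, and the Hessian bound only through its logarithm.

\begin{lemma}\label{lemcurv}
Assume $\Ric\ge-K(\rho)$ and $\Hess V\ge-\kappa(\rho)$, with $K,\kappa\ge0$ non-decreasing. Then, with $D=1+\rho$,
$$\Omega\le C+4D\sqrt{(n-1)K(D)}+3n\log\big(D^2(1+\kappa(D))\big).$$
\end{lemma}

\begin{proof}
Fix $x$, and put $P=D\sqrt{(n-1)K(D)}$ and $Q=D^2(1+\kappa(D))$. The constants below do not depend on $x$. Let $E\subset T_xM$ be the set of the vectors $\dot\gamma_{xy}(0)$, for $y\in B(o,1)$ outside the cut locus of $x$. These geodesics have length less than $D$. They stay in $B(o,D)$, since each of their points $x'$ satisfies $2\rho(x')\le\rho(x)+\rho(y)+d(x,y)<2D$.

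For $0<t\le1/Q$ let $E_t=\exp_x(tE)\subset B(x,tD)$. By \eqref{bishop}, $J(x,\cdot)\le e^P$ on $E_t$, and
$$\vol(E_t)=t^n\int_EJ(x,\exp_xtv)\,dv\ge t^ne^{-P}\vol B(o,1).$$
For $v\in E$ and $0\le u\le t$, the bound on the Hessian gives
$$V(\exp_xuv)\le(1-u)V(x)+uV(\exp_xv)+\tfrac12u\,\kappa(D)D^2\le V(x)+tV_-(x)+C .$$
First take $t=1/(2Q)$. If $V(x)<0$, we get $1\ge\mu(E_t)\ge cQ^{-n}e^{-P+V_-(x)/2}$. So in all cases $V_-(x)\le C+2P+2n\log Q$. Next take $t=r/Q$ with $r\le1$. Then $E_t\subset B(x,r)$, and
$$m_r(x)\ge\int_{E_t}w(x,y)\,dy\ge c\,r^nQ^{-n}e^{-2P-V_-(x)}e^{-V(x)} .$$
Hence $\Omega(x)\le C+4P+3n\log Q$.
\end{proof}

\begin{theorem}\label{thmman}
Assume $\Ric\ge-C(1+\rho^2)$ and $\Hess V\ge-e^{C(1+\rho^2)}$. Then $\mu$ satisfies (LSI) if and only if (L) holds with $\phi=c(V_++\rho^2)-b$ for some $c,b>0$.
\end{theorem}

\begin{proof}
Lemma \ref{lemcurv} gives $\Omega\le C(1+\rho^2)$, so the condition is sufficient by Corollary \ref{corequiv}(1). Conversely, (LSI) implies $\mu(e^{\tau\rho^2})<\infty$ for some $\tau>0$, by Herbst's argument \cite{BGL}. By \eqref{bishop}, $\vol B(o,r)\le e^{C(1+r^2)}$. Thus \eqref{expV}, with $\rho^2$ in place of $|x|$, holds for small $a$. So $V_++\rho^2$ has an exponential moment, and Corollary \ref{corequiv}(2) applies.
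\end{proof}

\begin{remark}
By Proposition \ref{propcounter}, the bound $e^{C(1+\rho^2)}$ cannot be replaced by any $\gamma(\rho^2)$ with $u^{-1}\log\gamma(u)\to\infty$, even in the flat plane. Theorem \ref{thmman} does not contain the equivalence of \cite{CGW,Liu}, which requires a constant lower bound but only on the sum $\Ric+\Hess V$. \hfill$\diamondsuit$
\end{remark}

\subsection{Radial Lyapunov functions and Wang's criterion.}

Section 4.2 of \cite{CGWW} deals with Cartan--Hadamard manifolds whose Ricci curvature is bounded below. Neither restriction appears in the following result.

\begin{theorem}\label{thmradial}
Let $p>1$, $\sigma\ge0$ and $\delta>\sigma\sqrt{n-1}$. Assume that
$$\Ric\ge-C-\sigma^2\rho^{2p-2},\qquad\Hess V\ge-C(1+\rho)^{p-2},\qquad\<\nabla\rho,\nabla V\>\ge\delta\rho^{p-1}-C,$$
the last inequality being required away from $o$ and its cut locus. Then $\beta_\mu(s)\le\exp(Cs^{-p/(2p-2)})$ for small $s$, and $S_{2-2/p}>0$.
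\end{theorem}

\begin{proof}
Let $\Theta=1+V_++\rho^p$ and $X=\rho\<\nabla\rho,\nabla V\>$. By the third assumption $V$ is bounded below and $X\ge\delta\rho^p-C\rho$. Let $v(t)$ be the value of $V$ along the unit speed minimal geodesic from $o$ to the current point. As in \cite[Section 4.2]{CGWW},
$$X=V-V(o)+\int_0^\rho t\,v''(t)\,dt\ge V_+-C(1+\rho^p).$$
Combine these two lower bounds on $X$ with weights $1-\eta$ and $\eta$. By \eqref{laplace},
$$\tfrac12\LL\rho^2\le C(1+\rho)-\big((1-\eta)\delta-\sigma\sqrt{n-1}-C\eta\big)\rho^p-\eta V_+\le C-c\,\Theta$$
in the weak sense, provided $\eta>0$ is small. The function $\varrho=\sqrt{1+\rho^2}$ satisfies $1\le\varrho\le C\Theta^{1/p}$ and $|\nabla\varrho|\le1$. Hence, for some $C_1\ge1$ and $c_1>0$,
$$\LL\varrho\le\frac{\LL\rho^2}{2\varrho}\le C_1-c_1\Theta^{1-1/p}.$$
For every $a\ge C_1$, the function $W=e^{a\varrho}$ therefore satisfies (L) with
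$$\phi=c_1a\,\Theta^{1-1/p}-2a^2,\qquad b=2a^2 .$$
Apply \eqref{rate} with $s=1/(2a^2)$ and $\eps=1$. On $A=\{\phi<2a^2\}$ we have $\Theta\le Ca^{p/(p-1)}$. Moreover $V\le\Theta$, and $\Omega\le C\Theta$ by Lemma \ref{lemcurv}. Thus $\beta_\mu(a^{-2})\le\exp(Ca^{p/(p-1)})$, which is the first assertion. The second follows from Theorem \ref{thmconv}(1), with $F(u)=c\log^{2-2/p}u$ for large $u$ and $F=0$ otherwise.
\end{proof}

\begin{corollary}\label{corwang}
Assume that $\Ric\ge-C-\sigma^2\rho^2$, and that $\Hess V\ge\delta$ outside a compact set. If $\delta>\sigma\sqrt{n-1}$, then $\mu$ satisfies (LSI).
\end{corollary}

\begin{proof}
The Hessian of $V$ is bounded below. Integrating it along minimal geodesics from $o$ gives $\<\nabla\rho,\nabla V\>\ge\delta\rho-C$. So Theorem \ref{thmradial} applies with $p=2$.
\end{proof}

\begin{remark}
In \cite{w09}, $\theta_0$ denotes the smallest constant such that $\delta>\theta_0\sigma\sqrt{n-1}$ implies (LSI) in this setting, and it is proved that $1\le\theta_0\le1+\sqrt2$. The lower bound comes from \cite[Example 1.1]{w09}, a surface on which $\delta=\sigma$ and (LSI) fails. Together with Corollary \ref{corwang} this gives $\theta_0=1$. \hfill$\diamondsuit$
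\end{remark}

\end{document}
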